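\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\def\Z{{\mathbb Z}}
\def\bF{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cov}{Cov}

\title{\textbf{Linear Ramanujan subshifts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $d$-regular $\Z^\delta$-subshift is Ramanujan when the correlations of locally constant functions at distance $N$ are $O(N^r d^{-N/2})$ for some fixed $r$. Bondarenko, Grigorchuk and Vdovina (2026) obtained $q$-regular Ramanujan $\Z^\delta$-subshifts for odd prime powers $q$ and $\delta<q$, using quaternionic lattices and Drinfeld's proof of the Ramanujan--Petersson conjecture. We give a short proof of their theorem by linear algebra. The subshifts are variants of Ledrappier's example, and the argument amounts to counting degrees and zeros of polynomials in one variable. It covers all prime powers $q$ and all $\delta\leq q$, and it lowers the exponent $r$ from $1$ to $0$. Taking products, we also get a $d$-regular Ramanujan $\Z^2$-subshift for every $d\geq 2$.

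\vspace{0.1cm}\textit{2020 Mathematics Subject Classification}: 37B51, 37A25

\textit{Keywords}: Ramanujan subshift, decay of correlations, Ledrappier's example.
\end{abstract}

\section{Introduction}

Ramanujan graphs are the finite connected $(d+1)$-regular graphs whose eigenvalues other than $\pm(d+1)$ lie in $[-2\sqrt d,2\sqrt d]$. Infinite families of them were first produced by arithmetic methods in \cite{LPS1988,Margulis1988}. On a non-bipartite Ramanujan graph, the correlations of the non-backtracking walk after $n$ steps are $O(nd^{-n/2})$ (see \cite{LubetzkyPeres2016}).

Bondarenko, Grigorchuk and Vdovina \cite{BGV2026} took this rate as the basis of a definition in higher dimensions. They call a $\Z^\delta$-subshift of finite type $X$ $d$-regular if each of its rectangular patterns can be enlarged by one layer, on any chosen side, in exactly $d$ ways. Such a subshift carries an invariant measure $\mu$ that gives equal weight to all patterns of a given rectangular shape. It is called Ramanujan if $\mu$ is strongly mixing and, for some $r\geq0$, all locally constant functions $f,g:X\to\mathbb C$ satisfy
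\begin{equation}\label{eqn:Ramanujan}
\left|\int_X (f\circ\sigma^n)g\,d\mu-\int_X f\,d\mu\int_X g\,d\mu\right|\leq C\|n\|_\infty^r\left(\tfrac{1}{\sqrt d}\right)^{\|n\|_\infty},\qquad n\in\Z^\delta,
\end{equation}
with a constant $C=C(f,g)>0$. Their main result \cite[Theorem~1]{BGV2026} is that $q$-regular Ramanujan $\Z^\delta$-subshifts exist whenever $q$ is an odd prime power and $\delta<q$. We give an elementary and self-contained proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power and let $1\leq\delta\leq q$. Then there is a $q$-regular Ramanujan $\Z^\delta$-subshift that satisfies (\ref{eqn:Ramanujan}) with $r=0$.
\end{theorem}

The proof in \cite{BGV2026}, which develops an idea of Mozes \cite{Mozes1992}, gives $r=1$. It combines the quaternionic lattices of \cite{RSV2019}, strong approximation, the Ramanujan--Petersson conjecture over function fields (Drinfeld's theorem), and the spectral decomposition of non-backtracking matrices. The later papers \cite{KV2026,KPV2026} build further arithmetic towers of Ramanujan graphs, but we know of no other proof of the theorem on subshifts.

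None of these tools is needed here. We choose distinct $a_1,\ldots,a_\delta\in\bF_q$ and let the $i$-th shift correspond to multiplication by $t-a_i$. A rectangular pattern is then a linear functional on the polynomials of degree at most some $k$. One more layer raises $k$ by one, which gives regularity. A nonzero polynomial of degree at most $k$ has no zero of order greater than $k$, which makes distant patterns independent. So the left side of (\ref{eqn:Ramanujan}) vanishes for all but finitely many $n$.

These subshifts are not new. For $q=\delta=2$ we get Ledrappier's example \cite{Ledrappier1978}, and for prime $q$ they belong to a family studied by Cohen and Conze \cite[Section~1.2]{CohenConze2016}. Treating configurations as functionals is an instance of the duality of Kitchens and Schmidt \cite{KitchensSchmidt1989,Schmidt1995}. In that theory it is standard to prove mixing by separating a finite set of characters from its distant translates; Miles and Ward \cite{MilesWard2010} give a quantitative version. The combinatorics of finite patterns in subshifts of Ledrappier type is studied in \cite{PRW2008,Salo2020}. Our contribution is the observation that polynomials of degree one give exactly the regularity required in \cite{BGV2026}, in every dimension $\delta\leq q$, so that this classical mechanism proves the theorem.

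Problem~1 of \cite{BGV2026} asks for $d$-regular Ramanujan $\Z^\delta$-subshifts for all $d,\delta\geq2$, and its stronger version asks for $r=0$. Since independence passes to products, we solve the stronger version for $\delta=2$ and every $d$ (Corollary~\ref{cor:products}). The smallest case that our method does not reach is the following.

\begin{problem}
Is there a $2$-regular Ramanujan $\Z^3$-subshift with $r=0$?
\end{problem}

The quaternionic construction also yields undirected Ramanujan graphs generated by Mealy automata \cite[Theorem~2]{BGV2026}. That is a separate result, and we do not reprove it.

\vspace{0.2cm}
Section~\ref{sect:regular} contains the definitions and two general observations. Theorem~\ref{thm:main} is proved in Section~\ref{sect:polynomials}. Section~\ref{sect:graphs}, which is not used in the proof, compares the linear examples with the quaternionic ones.

\section{Regular and linear subshifts}\label{sect:regular}

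In this section, we fix notation, following \cite{BGV2026}, and reduce the Ramanujan property of a linear subshift to a count of dimensions.

\vspace{0.2cm}
\textbf{Regular subshifts.}
Let $W$ be a finite alphabet and let $e_1,\ldots,e_\delta$ be the standard basis of $\Z^\delta$. The shifts on $W^{\Z^\delta}$ are given by $(\sigma^nx)(n')=x(n+n')$. A \textit{subshift of finite type} is a set $X\subset W^{\Z^\delta}$ cut out by all translates of a condition on finitely many coordinates. A \textit{shape} is a finite set $F\subset\Z^\delta$, and $X_F=\{x|_F:x\in X\}$ is the set of \textit{patterns} of shape $F$ occurring in $X$. For $m\in\Z^\delta_{\geq0}$ put
\[
R_m=\{0,\ldots,m_1\}\times\cdots\times\{0,\ldots,m_\delta\},\qquad |m|=m_1+\cdots+m_\delta.
\]
The translates of the sets $R_m$ are the \textit{rectangular shapes}. Adding a layer to $R_m$ on either side in the $i$-th direction gives a translate of $R_{m+e_i}$.

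\begin{definition}
A nonempty subshift of finite type $X$ is \textit{$d$-regular} if the restriction map $X_{R'}\to X_R$ is $d$-to-one whenever $R'$ is obtained from a rectangular shape $R$ by adding a layer on one of its $2\delta$ sides.
\end{definition}

In this case the uniform distributions on the sets $X_R$, for rectangular $R$, are compatible with restriction and translation. They define the invariant probability measure $\mu$. Write
\[
\Cov_n(f,g)=\int_X (f\circ\sigma^n)g\,d\mu-\int_X f\,d\mu\int_X g\,d\mu.
\]
\textit{Strong mixing} means that $\Cov_n(f,g)\to0$ as $\|n\|_\infty=\max_i|n_i|\to\infty$, for all $f,g\in L^2(\mu)$. For $r=0$ the factor $\|n\|_\infty^r$ in (\ref{eqn:Ramanujan}) is read as $1$, also at $n=0$.

\begin{lemma}\label{lem:independence}
Let $X$ be a $d$-regular subshift such that, for every $m\in\Z^\delta_{\geq0}$,
\begin{equation}\label{eqn:independence}
x|_{R_m}\mbox{ and }x|_{R_m+n}\mbox{ are independent under $\mu$ whenever }\|n\|_\infty>|m|.
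\end{equation}
Then $X$ is Ramanujan with $r=0$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $|\Cov_n(f,g)|\leq\|f\|_2\|g\|_2$ for all $n$ and all $f,g\in L^2(\mu)$. Let $f$ and $g$ be locally constant. After composing both with the same shift, we may assume that they depend only on $x|_{R_m}$ for some $m$. Then $\Cov_n(f,g)=0$ for $\|n\|_\infty>|m|$, so (\ref{eqn:Ramanujan}) holds with $r=0$ and any $C\geq d^{|m|/2}\|f\|_2\|g\|_2$. Strong mixing follows, because the bilinear forms $\Cov_n$ are uniformly bounded and the locally constant functions are dense in $L^2(\mu)$.
\end{proof}

\vspace{0.2cm}
\textbf{Linear subshifts.}
A subshift $X\subset\bF_q^{\Z^\delta}$ is \textit{linear} if it is a vector subspace. Each $X_F$ is then a vector space over $\bF_q$, and its dimension does not change when $F$ is translated.

\begin{lemma}\label{lem:linear}
Let $X$ be a linear subshift of finite type with $\dim X_{R_m}=|m|+1$ for all $m$. Then $X$ is $q$-regular. Moreover, $x|_F$ and $x|_G$ are independent under $\mu$ for any shapes $F,G$ with $\dim X_{F\cup G}=\dim X_F+\dim X_G$.
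\end{lemma}
\begin{proof}
For $F\subset F'$ the restriction $X_{F'}\to X_F$ is linear and onto, so each of its fibers has $q^{\dim X_{F'}-\dim X_F}$ elements. Adding a layer increases $|m|$ by one, hence $X$ is $q$-regular. Taking $F'$ rectangular, we also see that $x|_F$ is uniformly distributed on $X_F$ for every shape $F$. Finally, the equality of dimensions makes the injection $X_{F\cup G}\to X_F\times X_G$ bijective, so the pair $(x|_F,x|_G)$ is uniformly distributed on $X_F\times X_G$.
\end{proof}

\section{Polynomials and Ramanujan subshifts}\label{sect:polynomials}

In this section, we prove Theorem~\ref{thm:main}. Since $\delta\leq q$, we can fix distinct elements $a_1,\ldots,a_\delta\in\bF_q$ with $a_1=0$. Define a linear subshift of finite type by
\begin{equation}\label{eqn:X}
X=\{x\in\bF_q^{\Z^\delta}: x(n+e_i)=x(n+e_1)-a_i\,x(n)\mbox{ for all }n\in\Z^\delta,\ 1\leq i\leq\delta\}.
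\end{equation}
Thus, if $T:X\to X$ denotes the linear operator $\sigma^{e_1}$, then $\sigma^{e_i}=T-a_i$ on $X$. To a point $n\in\Z^\delta$ and to a shape $F$ we attach
\[
P_n=\prod_{i=1}^\delta(t-a_i)^{n_i}\in\bF_q(t),\qquad V_F=\operatorname{span}_{\bF_q}\{P_n:n\in F\}.
\]
Clearly $V_{F+n}=P_nV_F$ and $V_{F\cup G}=V_F+V_G$.

\begin{lemma}\label{lem:duality}
For every shape $F$ we have $\dim X_F=\dim V_F$.
\end{lemma}
\begin{proof}
Both sides are invariant under translation, so we may assume $F\subset\Z^\delta_{\geq0}$. Then $V_F\subset\bF_q[t]$. The linear map $\ell\mapsto(\ell(P_n))_{n\in F}$ from the dual space $V_F^*$ to $\bF_q^F$ is injective, and we show that its image is $X_F$.

Given $\ell\in V_F^*$, extend it to a linear functional on $\bF_q(t)$ and put $x(n)=\ell(P_n)$ for all $n\in\Z^\delta$. Then $x\in X$, because $P_{n+e_i}=P_{n+e_1}-a_iP_n$. Conversely, given $x\in X$, define $\ell\in V_F^*$ by $\ell(P)=(P(T)x)(0)$. For $n\in F$ we have $P_n(T)=\sigma^n$ on $X$, and therefore $\ell(P_n)=x(n)$.
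\end{proof}

\begin{theorem}\label{thm:X}
The subshift (\ref{eqn:X}) is $q$-regular and has property (\ref{eqn:independence}). In particular, it is Ramanujan with $r=0$.
\end{theorem}
\begin{proof}
For $n\in R_m$, the function $P_n$ is a polynomial of degree $|n|$, and these degrees take exactly the values $0,1,\ldots,|m|$. Hence $V_{R_m}$ is the space of all polynomials of degree at most $|m|$. Its dimension is $|m|+1$, so $X$ is $q$-regular by Lemmas~\ref{lem:linear} and~\ref{lem:duality}.

Suppose that $V_{R_m}\cap V_{R_m+n}\neq0$. Then $U=P_nU'$ for some nonzero polynomials $U,U'$ of degree at most $|m|$. Since the $a_i$ are distinct, comparing orders of vanishing at $t=a_i$ gives
\[
|n_i|=|\ord_{a_i}U-\ord_{a_i}U'|\leq|m|\qquad(1\leq i\leq\delta).
\]
So for $\|n\|_\infty>|m|$ we have $V_{R_m\cup(R_m+n)}=V_{R_m}\oplus V_{R_m+n}$. Now Lemmas~\ref{lem:linear} and~\ref{lem:duality} give (\ref{eqn:independence}), and Lemma~\ref{lem:independence} applies.
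\end{proof}

This proves Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:products}
Let $d=q_1\cdots q_k$ be a product of prime powers and let $1\leq\delta\leq\min_jq_j$. Then there is a $d$-regular Ramanujan $\Z^\delta$-subshift with $r=0$. This includes every $d\geq2$ when $\delta=2$.
\end{corollary}
\begin{proof}
Take the direct product of the subshifts (\ref{eqn:X}) over $\bF_{q_1},\ldots,\bF_{q_k}$, which is again of finite type. A pattern in the product is an arbitrary tuple of patterns in the factors. Hence the product is $d$-regular, its measure is the product measure, and it inherits (\ref{eqn:independence}). Apply Lemma~\ref{lem:independence}.
\end{proof}

\begin{example}
For $q=\delta=2$, the rule (\ref{eqn:X}) is Ledrappier's rule $x(n)+x(n+e_1)+x(n+e_2)=0$. This subshift already appears, in another coding, as the $2$-regular subshift of \cite[Example~1]{BGV2026}. Indeed, name the four symbols there $11,10,00,01$, in this order. The horizontal matrix allows $yz\to y'z'$ exactly when $y'=z$, and the vertical matrix exactly when $y+y'+z'=0$. Up to a vertical reflection this is Ledrappier's rule, so that example is Ramanujan.
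\end{example}

\section{Transition graphs and extendable subshifts}\label{sect:graphs}

In this section, we look at three properties that are discussed in \cite{BGV2026} for the quaternionic examples, but are not part of the definition of a Ramanujan subshift.

\vspace{0.2cm}
\textbf{Mixing of higher order.}
For $\delta\geq2$ the subshift (\ref{eqn:X}) is not mixing on triples of sets, by the argument of \cite{Ledrappier1978}. If $N$ is a power of $q$, then $(T-a_2)^N=T^N-a_2$, so $x(Ne_2)=x(Ne_1)-a_2x(0)$ for all $x\in X$.

\vspace{0.2cm}
\textbf{Extendable subshifts.}
A $\Z^2$-subshift given by nearest-neighbor rules is \textit{extendable} if any admissible filling of three cells of a $2\times2$ square can be completed by a fourth symbol. In dimension two, a small change in the rule provides this property as well.

\begin{proposition}\label{prop:extendable}
Let $q\geq3$ and $c\in\bF_q\setminus\{0,-1\}$. The subshift
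\[
Y=\{x\in\bF_q^{\Z^2}:x(n+e_1+e_2)=x(n+e_1)+x(n+e_2)+c\,x(n)\mbox{ for all }n\in\Z^2\}
\]
is $q$-regular and has property (\ref{eqn:independence}). Its recoding by $2\times2$ blocks is an extendable $q$-regular Ramanujan subshift with $r=0$.
\end{proposition}
\begin{proof}
Put $s=(t+c)/(t-1)$ and define the spaces $V_F$ using $P_n=t^{n_1}s^{n_2}$. Since $ts=t+s+c$, the map $\ell\mapsto(\ell(P_n))_{n\in F}$ embeds $V_F^*$ in $Y_F$ as before. A pattern on $R_m$ is determined by its bottom row and left column, so $\dim Y_{R_m}\leq|m|+1$. On the other hand, $1,t,\ldots,t^{m_1},s,\ldots,s^{m_2}$ are linearly independent, because $s$ has a simple pole at $t=1$. Hence $\dim Y_{R_m}=\dim V_{R_m}=|m|+1$. The embedding is therefore onto for rectangular shapes, and by restriction it is onto for all shapes.

The space $(t-1)^{m_2}V_{R_m}$ consists of polynomials of degree at most $|m|$, and $P_n$ has order $n_1$ at $t=0$ and order $n_2$ at $t=-c$. As in Theorem~\ref{thm:X}, it follows that $V_{R_m}\cap P_nV_{R_m}=0$ for $\|n\|_\infty>|m|$. By Lemmas~\ref{lem:independence} and~\ref{lem:linear}, $Y$ is $q$-regular, has property (\ref{eqn:independence}), and is Ramanujan with $r=0$.

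The recoding is conjugate to $Y$, and its patterns on $R_m$ are the patterns of $Y$ on $R_{m+e_1+e_2}$. So it is also $q$-regular and Ramanujan with $r=0$. Three admissibly placed blocks fill a $3\times3$ array except for one corner. All four coefficients of the rule are nonzero, so it can be solved for the missing entry, which gives the fourth block.
\end{proof}

\vspace{0.2cm}
\textbf{Transition graphs.}
Fix $m$ and a direction $i$. The corresponding \textit{transition graph} of a subshift has the patterns on $R_m$ as vertices, and its edges are the pairs of the form $(x|_{R_m},(\sigma^{e_i}x)|_{R_m})$ with $x$ in the subshift.

\begin{proposition}\label{prop:graphs}
Let $A$ be the adjacency matrix of a transition graph of $X$ or $Y$, and put $k=|m|+1$. Then $A^k$ is the all-ones matrix. Apart from the simple eigenvalue $q$, the only eigenvalue of $A$ is $0$, and it has a Jordan block of size $k$.
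\end{proposition}
\begin{proof}
The graph has $q^k$ vertices, and all in-degrees and out-degrees equal $q$. By (\ref{eqn:independence}) with $n=ke_i$, there is a path of length $k$ from any vertex to any vertex. Only $q^k$ paths of length $k$ start at a given vertex, so every entry of $A^k$ is $1$. The space of vectors with zero sum is $A$-invariant, and $A^k$ vanishes on it. The matrix $A^{k-1}$ does not vanish on it, because a row of $q^k$ integers with sum $q^{k-1}$ cannot be constant.
\end{proof}

\begin{remark}
Each of these graphs is thus a directed Ramanujan graph, in the same way as the de Bruijn graphs are (see \cite{Parzanchevski2018}). The definition of a Ramanujan \textit{family} in \cite{BGV2026} also requires the adjacency matrices to be unitarily equivalent to block-diagonal matrices with blocks of bounded size, and Proposition~\ref{prop:graphs} rules this out. Corollary~8.1 of \cite{BGV2026} asserts that a regular extendable subshift is Ramanujan exactly when its transition graphs form a Ramanujan family. The recoding of $Y$ shows that the bound on block sizes has to be dropped from the ``only if'' part. The existence proof in \cite{BGV2026} uses only the other implication.
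\end{remark}

\end{document}
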